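# Goggin's Correction for Partially Observed Control: Gaussian Equivalence and Its Sharp Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the control of a nonlinear, multidimensional state-space model with non-Gaussian signal and observation noise, in the scaling that Goggin introduced for filtering. We prove that the optimal cost over $N$ periods is within $O(N^{-1/2})$ of the optimal cost of a partially observed diffusion. The diffusion retains only the covariance of the signal noise and the Fisher information of the observation noise. The rate cannot be improved. The equivalence holds policy by policy and in both directions, with no regularity imposed on policies. For convergence without a rate, the observation noise need only have finite Fisher information.

The main tool is a causal converter. It turns one i.i.d. sequence into another with an exactly prescribed law, by storing the mismatch of higher moments in the random covariance of a Gaussian buffer.

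## I. Introduction

A controller chooses actions $U_t$ while seeing only noisy measurements $Y_t\in\mathbb R^m$ of a state $X_t\in\mathbb R^d$:

$$
\begin{aligned}
X_{t+1}&=X_t+\tfrac1N\,b(X_t,U_t)+\tfrac1{\sqrt N}\,\sigma(X_t,U_t)\,w_t,\\
Y_t&=g(X_t)+\sqrt N\,v_t,\qquad 0\le t<N .
\end{aligned}\tag{1}
$$

The sequences $(w_t)$ and $(v_t)$ are i.i.d. and need not be Gaussian. The controller minimizes the expectation of

$$
\mathcal C_N(X,U)=\frac1N\sum_{t<N}c(X_t,U_t)+c_{\rm f}(X_N,U_N).\tag{2}
$$

Filtering is the special case in which the only action is the final estimate $U_N$.

Goggin [1] studied filtering in this scaling. For linear systems she showed that the Kalman filter becomes asymptotically optimal once the observations are passed through the score function of $v$. In effect, the variance of $v$ is replaced by the inverse of its Fisher information $\mathcal I$. Banerjee and Gurvich [2] made this quantitative for the scalar linear model in steady state. They close with two problems: to obtain optimality gaps for nonlinear systems, and to pass from estimation to partially observed control, including the effect of non-Gaussianity on the separation principle.

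This paper addresses both problems over a finite horizon. Let $V_N$ be the optimal cost for (1), and let $V$ be the optimal cost for the *Gaussian model*

$$
\begin{aligned}
d\mathsf X_s&=b(\mathsf X_s,u_s)\,ds+\sigma(\mathsf X_s,u_s)\,dW_s,\\
dB_s&=\mathcal I^{1/2}g(\mathsf X_s)\,ds+d\widetilde B_s,\qquad 0\le s\le1,
\end{aligned}\tag{3}
$$

in which $W,\widetilde B$ are independent Brownian motions and the controller observes $B$. We show that

1. $|V_N-V|\le C/\sqrt N$, and this order is attained;
2. every policy for either model can be converted into a policy for the other whose cost differs by at most $C/\sqrt N$;
3. both bounds hold with $o(1)$ in place of $C/\sqrt N$ for every observation noise with finite Fisher information.

### A. Technical Contributions

**Comparing all policies.** The analysis in [2] matches an explicit filter against a Cramér–Rao bound. For (1) there is neither an explicit optimal policy nor a tight bound of that kind. Moreover, a near-optimal policy for (3) is only a measurable functional of $B$, and it may behave arbitrarily on inputs that are merely close to Gaussian. We therefore manufacture inputs that are *exactly* Gaussian under a reference measure. Running the same construction with the two laws exchanged gives the lower bound.

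**The converter.** One could Gaussianize the scores in batches of length $\tau$. That costs $\tau^{-1/2}$ in accuracy and $\tau/N$ in delay, which suggests a rate of $N^{-1/3}$. We instead keep a buffer that is Gaussian given all past outputs. Inputs are added to the buffer and outputs are withdrawn from it.

A scalar calculation shows how this can work. Add an input with third moment $\kappa$ to a buffer with law $\mathcal N(0,\Sigma)$. Then withdraw a standard Gaussian output $o$, leaving a buffer with conditional law $\mathcal N(0,\Sigma+\kappa o/3)$. The third moment of output plus buffer is $3\,\mathbb E[o\cdot\kappa o/3]=\kappa$, as it must be. The skewness has moved into the variance of the buffer, which performs a mean-zero random walk. A buffer of variance of order $\sqrt N$ therefore lasts for $N$ periods.

**The sharp rate.** The buffer changes the log-likelihood by order $N^{-1/4}$. We show that the first-order effect of this change on the cost is only $O(N^{-1/2})$, uniformly over policies.

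## II. Literature Review

Score transformations for filtering are developed in [1]–[3]. Kushner and Runggaldier [4] show that filters and controls derived from a diffusion limit are nearly optimal for wideband-noise systems, relative to a class of competing procedures. See [5] for related results on feedback controls. The reference-measure formulation of (3) is classical [6], as is the separation theorem for its linear case [7].

Closest to our question is the work of Li, Tan and Tang [8]. They prove that the values of discrete-time approximations of a partially observed diffusion converge, and they leave the rate open. Discrete-time and finite-model approximations are also studied in [9], [10]. In that literature the discrete model is designed to approximate the diffusion. Here it is given, and the controller may exploit any feature of the noise. To our knowledge, the sharp rate in Theorem 1 is new.

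That Fisher information determines a Gaussian limit experiment is Le Cam's principle [11]. Grama and Nussbaum [12] prove a nonparametric version, using couplings that are not causal. Limits of adaptive experiments with a static unknown parameter appear in [13], [14]. A Donsker theorem that respects filtrations is proved in [15].

Several of our ingredients have known antecedents. Representing non-Gaussianity by a random covariance underlies Skorokhod and martingale embeddings [16]. Preserving a family of conditional laws is an intertwining in the sense of [17]. The summation by parts in Section VII follows Clark [18]. Lemma 2 uses Lindeberg's replacement method, and Lemma 6 is a discrete inequality of Garsia–Rodemich–Rumsey type [19].

**Notation and organization.** We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_p$ for the $L^p$ norm. The standard Gaussian law is $\gamma$, and $\gamma_\Sigma$ is the $\mathcal N(0,\Sigma)$ density. Constants $C$ never depend on the horizon, the time index or the policy. We write $R=O_*(a)$ if $\|R\|_p\le C_pa$ for every finite $p$. For martingale differences $R_j$ and $p\ge2$ we often use Burkholder's inequality,

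$$
\Big\|\sum_jR_j\Big\|_p^2\le C_p\sum_j\|R_j\|_p^2.\tag{4}
$$

Sections III and IV give the assumptions and results. Sections V–VII contain the main proofs. The lemmas and the sharpness example are proved in the appendices.

## III. The Control Problem and Its Gaussian Limit

Actions lie in a Borel space. A *policy* $\pi$ makes $U_t$ a measurable function of $Y_0,\dots,Y_t$ and an independent randomization $\varpi$. The final action $U_N$ may use all the observations. Put $J_N(\pi)=\mathbb E\,\mathcal C_N(X,U)$ and $V_N=\inf_\pi J_N(\pi)$.

**Assumption 1 (system).** The functions $b,\sigma,g,c,c_{\rm f}$ are Borel, and $C^3$ in $x$. Uniformly in $u$:

- $b(0,u)$, $\sigma$, and the $x$-derivatives of $b,\sigma,g$ of orders 1 to 3 are bounded;
- $c$, $c_{\rm f}$, and their $x$-derivatives up to order 3 have polynomial growth.

The initial state and the two noise sequences are independent. We have $\mathbb Ew=0$, $\operatorname{Cov}(w)=\mathrm{Id}$, and $\mathbb E[e^{a|w|}+e^{a|X_0|^2}]<\infty$ for some $a>0$.

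The signal noise may be discrete and $\sigma$ may be degenerate. In particular, unknown parameters can be included as constant components of the state.

We allow sensors that are more general than (1). Let $(p_\theta)_{\theta\in\mathbb R^m}$ be densities on a Borel space. Given the past and $X_t$, let $Y_t$ have density $p_{g(X_t)/\sqrt N}$. After division by $\sqrt N$, the observation in (1) is the case $p_\theta=f(\cdot-\theta)$, where $f$ is the density of $v$.

**Assumption 2 (finite information).** There is a score $\phi$, with $\mathcal I=\int\phi\phi^\top p_0$ finite and nonsingular, such that

$$
\rho(\theta):=\big\|\sqrt{p_\theta}-\sqrt{p_0}-\tfrac12(\theta\cdot\phi)\sqrt{p_0}\,\big\|_{L^2}=o(|\theta|),\qquad\theta\to0 .
$$

**Assumption 3 (second-order regularity).** We have $\rho(\theta)=O(|\theta|^2)$, and $\int e^{a|\phi|}p_0<\infty$ for some $a>0$.

Assumption 2 implies $\int\phi\,p_0=0$. For additive noise it holds, with $\phi=-\nabla f/f$, whenever $\sqrt f$ is in the Sobolev space $H^1$. The first part of Assumption 3 holds if $\sqrt f\in H^2$. Student, Cauchy, logistic, Gumbel and finite Gaussian-mixture noises satisfy both assumptions. Laplace noise satisfies Assumption 2.

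To define (3), put $h=\mathcal I^{1/2}g$. Take independent $X_0$, $\varpi$ and Brownian motions $W,B$. A *Gaussian-model policy* $u$ is a process that is progressively measurable for the filtration generated by $\varpi$ and $B$. Solve the state equation in (3) from $X_0$, and set

$$
\Lambda=\exp\Big(\int_0^1h(\mathsf X_s)\cdot dB_s-\frac12\int_0^1|h(\mathsf X_s)|^2ds\Big),
$$

$$
J(u)=\mathbb E\Big[\Lambda\Big(\int_0^1c(\mathsf X_s,u_s)\,ds+c_{\rm f}(\mathsf X_1,u_1)\Big)\Big],\qquad V=\inf_uJ(u).
$$

By Lemma 1 below and Girsanov's theorem, (3) holds under the probability measure with density $\Lambda$.

## IV. The Convergence Rate

**Theorem 1.** *Under Assumptions 1–3 there is a constant $C$ such that, for every $N$:*

**(a)** *for each policy $\pi$ there is a Gaussian-model policy $u$ with $|J(u)-J_N(\pi)|\le C/\sqrt N$;*

**(b)** *for each Gaussian-model policy $u$ there is a policy $\pi^u$ with $|J_N(\pi^u)-J(u)|\le C/\sqrt N$.*

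*Neither conversion depends on the cost functions. In particular,*

$$
|V_N-V|\le \frac{C}{\sqrt N}.
$$

The policy $\pi^u$ computes the scores $\phi(Y_t)$, passes them through the converter of Section VI, and feeds the result to $u$. It holds a fixed action for the first $O(\sqrt N)$ periods while the buffer fills.

**Corollary 1 (approximate separation).** *Under the same assumptions, if $J(u)\le V+\epsilon$, then $J_N(\pi^u)\le V_N+\epsilon+2C/\sqrt N$.*

Suppose, for example, that the Gaussian model is solved by a filter followed by a feedback law, as in [7]. That same filter and feedback, preceded by the score and the converter, are then $O(N^{-1/2})$-optimal among *all* policies for (1).

**Corollary 2 (nonlinear filtering).** *Under the same assumptions, suppose that the dynamics are uncontrolled, and let $\varphi\in C_b^3$. The minimum mean squared errors for estimating $\varphi(X_N)$ in (1) and $\varphi(\mathsf X_1)$ in (3) differ by $O(N^{-1/2})$. The converted optimal filter of (3) has optimality gap $O(N^{-1/2})$.*

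To see this, take $c=0$ and $c_{\rm f}(x,u)=(\varphi(x)-u)^2$, with $|u|\le\sup|\varphi|$.

**Theorem 2 (finite information suffices).** *Under Assumptions 1 and 2 alone, the bounds of Theorem 1 hold with $C/\sqrt N$ replaced by a sequence tending to zero.*

**Theorem 3 (sharpness).** *There is a scalar system (1) with Gumbel observation noise, satisfying Assumptions 1–3, for which $\sqrt N\,(V_N-V)$ has a nonzero limit.*

*Organization of the proof.* Section V writes both costs under a reference measure in which the observations are i.i.d. scores. The two problems then differ only in the law of the scores. Section VI constructs the converter between two such laws. Section VII bounds its effect on the cost and deduces Theorems 1 and 2. Expected costs are bounded uniformly over policies and horizons, so from now on all horizons are taken sufficiently large.

## V. Reduction to Scores

Call a law $\mu$ on $\mathbb R^m$ *standard* if it has mean zero, identity covariance and an exponential moment. Let $\psi$ be its log moment generating function.

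Fix a smooth, compactly supported map $\kappa:\mathbb R^m\to\mathbb R^m$ with $\kappa(z)=z$ for $|z|\le1$ and $|\kappa(z)|\le\min(|z|,2)$. Put $h_N=N^{1/4}\kappa(N^{-1/4}h)$. The derivatives of $h_N$ of orders 1 to 3 are bounded uniformly in $N$, and $|h-h_N|\le2|h|^3/\sqrt N$. Define

$$
\ell_N(\xi,x)=\sum_t\Big[\frac{\xi_t\cdot h_N(x_t)}{\sqrt N}-\frac{|h_N(x_t)|^2}{2N}\Big].\tag{5}
$$

Let $(\xi_t)$ be i.i.d. with law $\mu$, independent of $(X_0,w,\varpi)$. A *$\mu$-policy* makes $U_t$ a function of $\xi_{\le t}$ and $\varpi$. Its *reference cost* is

$$
\mathcal J_N^\mu(U)=\mathbb E\big[\mathcal C_N(X,U)\,e^{\ell_N(\xi,X)}\big],\tag{6}
$$

where $X$ follows the state equation in (1) **with standard Gaussian $w_t$**.

The first two lemmas use the following setting. There is an observation filtration $(\mathcal O_t)$, with final $\sigma$-field $\mathcal O$. Each $\xi_t$ is $\mathcal O_t$-measurable, and is either identically zero or independent of $\mathcal O_{t-1}$ with law $\mu$. The variables $X_0,\omega_0,\omega_1,\dots$ are independent of each other and of $\mathcal O$. We write $\mathbb E_t$ for integration over $\omega_t$ alone.

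A process started at $X_0$ is *tame* if

$$
X_{t+1}-X_t=\frac{\beta_t}N+\frac{\zeta_t}{\sqrt N},\qquad |\beta_t|\le C(1+|X_t|),\quad\mathbb E_t\zeta_t=0,\quad\mathbb E_te^{|\zeta_t|/C}\le2,
$$

with $\beta_t,\zeta_t$ measurable for $\mathcal O_t\vee\sigma(X_0,\omega_{\le t})$. The constant here is fixed, and large enough for all the processes used below.

**Lemma 1 (integrability).** *There is $q\in(1,2]$ such that every tame process satisfies $\max_t|X_t|=O_*(1)$ and $\|e^{\ell_N(\xi,X)}\|_q\le C$. The same holds if the quadratic term in (5) is replaced by $\psi(h_N(x_t)/\sqrt N)$. In the Gaussian model, $\|\Lambda\|_q\le C$ and $\mathbb E\Lambda=1$.*

Suppose that $e^\ell$ and $e^{\ell'}$ are bounded in $L^q$ and that $\mathcal C=O_*(1)$. Since $|e^\ell-e^{\ell'}|\le|\ell-\ell'|(e^\ell+e^{\ell'})$, Hölder's inequality gives

$$
|\mathcal C-\mathcal C'|+|\ell-\ell'|=O_*(N^{-1/2})\quad\Longrightarrow\quad\big|\mathbb E[\mathcal Ce^\ell]-\mathbb E[\mathcal C'e^{\ell'}]\big|\le CN^{-1/2}.\tag{7}
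$$

**Lemma 2 (replacing the signal).** *Let $\omega_t=(w_t,\omega_t')$ have independent components, with $w_t$ standard Gaussian. Let $U_t$ be $\mathcal O_t\vee\sigma(\omega_t')$-measurable, let $X$ follow (1), and let $X'$ be tame. Put*

$$
G_t=\frac{b(X_t',U_t)}N+\frac{\sigma(X_t',U_t)w_t}{\sqrt N},\qquad G_t'=X_{t+1}'-X_t'.
$$

*Suppose that, for constants $\epsilon_t$ with $\sum_t\epsilon_t\le C/\sqrt N$,*

$$
|\mathbb E_t[G_t-G_t']|+|\mathbb E_t[G_tG_t^\top-G_t'G_t'^\top]|\le\epsilon_t(1+|X_t'|)^2 .
$$

*Let $F(x)=\big[N^{-1}\sum_{t<N}c_t(x_t)+c_N(x_N)\big]e^{\ell_N(\xi,x)}$, where the $c_t$ are $\mathcal O$-measurable functions obeying the cost bounds of Assumption 1. Then $|\mathbb EF(X)-\mathbb EF(X')|\le C/\sqrt N$.*

The next two lemmas connect (6) with the two control problems.

**Lemma 3 (the non-Gaussian model).** *Under Assumptions 1–3, let $\mu$ be the law of $\mathcal I^{-1/2}\phi$ under $p_0$. To each policy $\pi$ corresponds a $\mu$-policy $U$, and conversely, with $|J_N(\pi)-\mathcal J_N^\mu(U)|\le C/\sqrt N$.*

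*Under Assumptions 1 and 2 alone, for each $\epsilon>0$ there is a standard $\mu$ for which the same holds with error at most $\epsilon$ for all large $N$.*

**Lemma 4 (the Gaussian model).** *Given a Gaussian-model policy $u$, take independent uniform variables $\upsilon_t\in[0,1)$ and put*

$$
\xi_t=\sqrt N\,(B_{(t+1)/N}-B_{t/N}),\qquad U_t=u_{(t+\upsilon_t)/N},\qquad U_N=u_1 .
$$

*Then $U$ is a $\gamma$-policy, and $|J(u)-\mathcal J_N^\gamma(U)|\le C/\sqrt N$.*

## VI. The Converter

Fix standard laws $\mu$ (input) and $\nu$ (output). Let $\mu_L,\nu_L$ be the laws of $L^{-1/2}$ times a sum of $L$ independent draws. The next lemma extends the calculation in Section I-A to any dimension and any number of moments.

**Lemma 5 (matching).** *For each integer $r\ge4$ there is a block length $L$ with the following property. For every $n$ there is a measurable map $\Delta$ from $\mathbb R^m$ to the symmetric matrices such that, for $o\sim\nu_L$,*

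$$
|\Delta|\le\sqrt n/2,\qquad\Delta(o)=O_*(1),\qquad|\mathbb E\Delta(o)|\le C/n,
$$

*and such that the densities*

$$
P_\Sigma=\int\gamma_\Sigma(\cdot-x)\,\mu_L(dx),\qquad Q_\Sigma=\int\gamma_{\Sigma+\Delta(o)}(\cdot-o)\,\nu_L(do)
$$

*satisfy $\|P_\Sigma-Q_\Sigma\|_{L^1}\le Cn^{-r/4}$ for all $\Sigma\succeq\sqrt n\,\mathrm{Id}$.*

To initialize the buffer we use a theorem of Bonis [20, Theorem 1]. Consider $j$ i.i.d. centered vectors with identity covariance and a finite moment of order $p+2$, where $p\ge2$. Their sum can be coupled with an $\mathcal N(0,j\,\mathrm{Id})$ vector so that the difference is bounded in $L^p$, uniformly in $j$.

**Definition 1 (converter).** Fix an integer $p\ge2$, and take $L,\Delta$ from Lemma 5 with $r=80p$. Let $D\in[10L\sqrt n,\,20L\sqrt n]$ be an integer and let $K=\lceil n/L\rceil$. The inputs $\xi_t$, $-D\le t<n$, are i.i.d. with law $\mu$. Every draw below uses fresh randomization.

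Put $\Sigma_1=(D/L-1)\mathrm{Id}$. Using Bonis's coupling, draw

$$
y_1=L^{-1/2}\sum_{t<-L}\xi_t+\delta_0,\qquad y_1\sim\mathcal N(0,\Sigma_1),\qquad\|\delta_0\|_{8p}\le C .
$$

For $k=1,\dots,K$, perform four operations.

1. *Deposit.* Put $x_k=L^{-1/2}\sum_{(k-2)L\le t<(k-1)L}\xi_t$ and $z_k=y_k+x_k$.
2. *Correct.* With probability $\min\{1,Q_{\Sigma_k}(z_k)/P_{\Sigma_k}(z_k)\}$, set $z_k'=z_k$. Otherwise draw $z_k'$ from the density proportional to $(Q_{\Sigma_k}-P_{\Sigma_k})^+$. Put $\delta_k=z_k'-z_k$.
3. *Withdraw.* Draw $o_k$ from the law proportional to $\gamma_{\Sigma_k+\Delta(o)}(z_k'-o)\,\nu_L(do)$. Draw the outputs $\eta_t$, $(k-1)L\le t<kL$, from $\nu^{\otimes L}$ conditioned on having sum $\sqrt L\,o_k$.
4. *Dither.* Put $M_k=\sum_{1\le j\le k}\Delta(o_j)$, with $M_j=0$ for $j\le0$, and

$$
\iota_k=\frac{|M_k|}n+\sum_{l\ge0:\,2^l<n}\frac{|M_k-M_{k-2^l}|^4}{2^{7l/4}\,n^{3/4}} .
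$$

Then draw $\chi_k\sim\mathcal N(0,\iota_k\mathrm{Id})$ and set

$$
y_{k+1}=z_k'-o_k+\chi_k,\qquad\Sigma_{k+1}=\Sigma_k+\Delta(o_k)+\iota_k\mathrm{Id}.
$$

The dither keeps the covariance positive while adding little noise in any one period.

**Lemma 6 (dither).** *For every sequence $(o_j)$ we have $|M_k|\le7\sqrt n+\sum_{j\le k}\iota_j$. If the $o_j$ are i.i.d. with law $\nu_L$, then $\iota_k=O_*(n^{-1/2})$.*

Since $\Sigma_1\succeq8\sqrt n\,\mathrm{Id}$, it follows that $\Sigma_k\succeq\sqrt n\,\mathrm{Id}$ always. The converter is therefore well defined.

Set $\eta_t=0$ for $t<0$, and let $Z_t=\sum_{s\le t}(\xi_s-\eta_s)$. A bar denotes conditional expectation given *all* the outputs.

**Theorem 4.** *The outputs $\eta_t$, $t\ge0$, are i.i.d. with law $\nu$. Each $\eta_t$ depends only on $\xi_{<t}$ and the randomization. For $-D\le t<n$,*

$$
\|Z_t\|_p\le Cn^{1/4},\qquad\|\bar Z_{n-1}\|_p\le C.\tag{8}
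$$

*Let $\Xi$ be independent of the inputs and of the converter's randomization. If each matrix $a_s$ is a function of $\eta_{\le s}$ and $\Xi$, then*

$$
\Big\|\sum_{s\le t}a_s\bar Z_s\Big\|_p\le Cn\max_s\|a_s\|_{4p}.\tag{9}
$$

The triangle inequality would give only $n^{5/4}$ in (9). The improvement to $n$ is what produces the sharp rate. It rests on a regression estimate.

**Lemma 7 (regression).** *Let $x\sim\mu_L$ and $y\sim\mathcal N(0,\Sigma)$ be independent, and put $z=x+y$. Uniformly over $\Sigma\succeq\sqrt n\,\mathrm{Id}$,*

$$
\mathbb E[x\mid z]=\Sigma^{-1}z+O_*(n^{-1/2}).
$$

**Proof of Theorem 4.**

**Step I (exact laws).** Let $\mathcal G_k$ be generated by the first $k$ output blocks. We claim that $y_k\sim\mathcal N(0,\Sigma_k)$ given $\mathcal G_{k-1}$. This holds for $k=1$. Assume it for $k$, and condition on $\mathcal G_{k-1}$.

The input $x_k$ is fresh, so $z_k$ has density $P_{\Sigma_k}$. The correction is a maximal coupling, so $z_k'$ has density $Q_{\Sigma_k}$. By Bayes' rule $o_k\sim\nu_L$, and given $o_k$,

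$$
z_k'-o_k\sim\mathcal N\big(0,\Sigma_k+\Delta(o_k)\big).
$$

Thus the new block has law $\nu^{\otimes L}$ and is independent of $\mathcal G_{k-1}$. Adding $\chi_k$ proves the claim for $k+1$. Causality is immediate from the definition.

By Lemma 6, $\Sigma^*:=\max_k|\Sigma_k|=O_*(\sqrt n)$. Hence $y_k$, $z_k$ and $z_k'$ are $O_*(n^{1/4})$. Lemma 5 gives, for $k\ge1$,

$$
\|\delta_k\|_{8p}\le\|\delta_k\|_{16p}\,\mathbb P(\delta_k\ne0)^{1/(16p)}\le Cn^{1/4-r/(64p)}=C/n.\tag{10}
$$

**Step II (a backward recursion).** Given $(\mathcal G_{k-1},z_k)$, the remaining outputs are independent of $x_k$. Given $(\mathcal G_k,y_{k+1})$, they are independent of $\chi_k$. Lemma 7 and Gaussian regression therefore yield

$$
\bar x_k=\Sigma_k^{-1}\bar z_k+O_*(n^{-1/2}),\qquad\bar\chi_k=\iota_k\Sigma_{k+1}^{-1}\bar y_{k+1}=O_*(n^{-3/4}).\tag{11}
$$

Put $A_k=\mathrm{Id}-\Sigma_k^{-1}$. We have $y_k=z_k-x_k$ and $z_k=o_k+y_{k+1}-\chi_k-\delta_k$. So (10) and (11) give

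$$
\bar y_k=A_k(o_k+\bar y_{k+1})+\varepsilon_k,\qquad\|\varepsilon_k\|_{8p}\le Cn^{-1/2}.
$$

By Step I, $\bar y_{K+1}=0$.

Let $A_{k,j}=A_k\cdots A_j$. Then $|A_{k,j}|\le e^{-(j-k+1)/\Sigma^*}$. Using $e^{-x}\le\min(1,2/x^2)$, we get

$$
\|A_{k,j}\|_{8p}\le C\min\{1,\;n/(j-k+1)^2\}.
$$

These bounds sum to at most $C\sqrt n$ over either index. Iterating the recursion gives

$$
\bar y_k=\sum_{j=k}^KA_{k,j}\,o_j+\varrho_k,\qquad\|\varrho_k\|_{4p}\le C .
$$

Now let $\hat a_k$ be $\mathcal G_{k-1}\vee\sigma(\Xi)$-measurable. Exchanging the order of summation,

$$
\sum_k\hat a_k\bar y_k=\sum_j\Big(\sum_{k\le j}\hat a_kA_{k,j}\Big)o_j+\sum_k\hat a_k\varrho_k .
$$

The coefficient of $o_j$ is $\mathcal G_{j-1}\vee\sigma(\Xi)$-measurable. Its $L^{2p}$ norm is at most $C\sqrt n\max_k\|\hat a_k\|_{4p}$. The first sum is therefore a martingale, and (4) gives

$$
\Big\|\sum_k\hat a_k\bar y_k\Big\|_{2p}\le Cn\max_k\|\hat a_k\|_{4p}.\tag{12}
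$$

Take $\hat a_{j+1}=\iota_j\Sigma_{j+1}^{-1}\mathbf 1\{j\le k\}$, which is $O_*(1/n)$. By (11) and (12),

$$
\Big\|\sum_{j\le k}\bar\chi_j\Big\|_{2p}\le C.\tag{13}
$$

**Step III (accounting).** Let $(k-1)L\le t<kL$. Summing the buffer updates gives

$$
Z_t=\sqrt L\Big(y_{k+1}-\sum_{j=1}^k\chi_j-\sum_{j=0}^k\delta_j\Big)+\sum_{s=(k-1)L}^t\xi_s+\sum_{s=t+1}^{kL-1}\eta_s .
$$

The last two sums have $L$ terms in total. The sum of the $\delta_j$ is bounded in $L^{8p}$ by (10). The $\chi_j$ are martingale differences of size $O_*(n^{-1/4})$, so their sum is $O_*(n^{1/4})$. This proves the first bound in (8) for $t\ge0$.

Conditioning on the outputs and using (13), we obtain

$$
\|\bar Z_t-\sqrt L\,\bar y_{k+1}\|_{2p}\le C .
$$

For $t=n-1$ this is the second bound in (8), since $\bar y_{K+1}=0$. The coefficients $a_s$ in block $k$ are $\mathcal G_k\vee\sigma(\Xi)$-measurable. Hence the last display and (12) bound the terms of (9) with $s\ge0$.

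For $s<0$, (4) gives $Z_s=O_*(n^{1/4})$. These $D$ terms contribute at most $Cn^{3/4}\max_s\|a_s\|_{4p}$ to (9). ∎

## VII. The Lower and Upper Bounds

Fix an integer $p\ge8q/(q-1)$, with $q$ from Lemma 1. Take $L$ and $D$ as in Definition 1, and put $N=n+D$.

Given a $\nu$-policy $U$ with horizon $n$, define a $\mu$-policy $U^*$ with horizon $N$ as follows. It holds a fixed action for $D$ periods and then applies $U$ to the converter's outputs. Each of its actions uses only strictly earlier inputs.

**Theorem 5.** *Uniformly over $\nu$-policies $U$,*

$$
|\mathcal J_N^\mu(U^*)-\mathcal J_n^\nu(U)|\le C/\sqrt N .
$$

**Proof.** Label the times $-D,\dots,n$, so that $X_{-D}$ has the initial law. Let $X$ be the state under $U^*$, and put

$$
\mathcal C=\mathcal C_N(X,U^*),\qquad\ell=\ell_N(\eta,X),\qquad F=\mathcal Ce^\ell,\qquad R=\ell_N(\xi,X)-\ell .
$$

Then $\mathcal J_N^\mu(U^*)=\mathbb E[Fe^R]$. Lemma 1 bounds $e^\ell$ in $L^q$, using the filtration of the outputs and $\varpi$. It also bounds $e^{\ell+R}$ in $L^q$, using the filtration of the inputs and all the randomization.

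**Step I (the second-order term).** Summation by parts gives

$$
\sqrt N\,R=Z_{n-1}\cdot h_N(X_n)-\sum_tZ_t\cdot\big(h_N(X_{t+1})-h_N(X_t)\big).
$$

By Taylor's formula, the increment of $h_N$ equals $N^{-1/2}\alpha_tw_t+N^{-1}\beta_t$. Here $\alpha_t=\nabla h_N(X_t)\,\sigma(X_t,U_t^*)$ is bounded and $\beta_t=O_*(1)$. Thus

$$
R=\frac{Z_{n-1}\cdot h_N(X_n)}{\sqrt N}-\frac1{N^{3/2}}\sum_tZ_t\cdot\beta_t-\frac1N\sum_tZ_t\cdot\alpha_tw_t.\tag{14}
$$

Let the *signal filtration* contain $X_{-D}$, all inputs and all randomization from the start, and reveal the $w_t$ in order. The last sum in (14) is a martingale in this filtration. By (4) and (8), $\|R\|_{p/2}\le CN^{-1/4}$.

Since $|e^R-1-R|\le R^2(1+e^R)$, Hölder's inequality and the choice of $p$ give

$$
\big|\mathbb E[Fe^R]-\mathbb EF-\mathbb E[FR]\big|\le C\|\mathcal CR^2\|_{p/8}\le C/\sqrt N.\tag{15}
$$

**Step II (the first-order term).** Put $\Xi=(\varpi,X_{-D},w)$, which is independent of the converter. The variables $F$, $X$, $\alpha_t$, $\beta_t$ are functions of $\eta$ and $\Xi$. In computing $\mathbb E[FR]$ we may therefore replace every $Z_t$ in (14) by $\bar Z_t$.

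Moreover, $X_{t+1}$, $\alpha_t$ and $\beta_t$ are functions of $\eta_{\le t}$ and $\Xi$. So the first two terms of (14) contribute $O(N^{-1/2})$, by (8) and (9) respectively.

For the third term put $\dot w_t=\alpha_t^\top\bar Z_t/N$, which does not depend on $w_t$. Fix all variables except $w$. Because $h_N$ is bounded, $F$ and its gradient have polynomial growth in $w$. Gaussian integration by parts gives

$$
\mathbb E\Big[F\sum_tw_t\cdot\dot w_t\Big]=\mathbb E\dot F=\mathbb E\big[e^\ell(\dot{\mathcal C}+\mathcal C\dot\ell)\big].\tag{16}
$$

Here a dot denotes the derivative with respect to $w$ in the direction $\dot w$. The actions do not depend on $w$ under the reference measure, so no derivative of the policy appears.

The derivative of the state starts at zero and satisfies

$$
\dot X_{t+1}=(\mathrm{Id}+\Gamma_t)\dot X_t+e_t,
$$

where, with coefficients evaluated at $(X_t,U_t^*)$,

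$$
\Gamma_t=\frac{\nabla b}N+\frac{\nabla(\sigma w_t)}{\sqrt N},\qquad e_t=\frac{\sigma\alpha_t^\top\bar Z_t}{N^{3/2}} .
$$

By (9), $\|\sum_{s\le t}e_s\|_p\le C/\sqrt N$. The process $\dot X$ is adapted to the signal filtration, so (4) yields

$$
\|\dot X_t\|_p^2\le\frac CN+\frac CN\sum_{s<t}\|\dot X_s\|_p^2 .
$$

Gronwall's inequality gives $\|\dot X_t\|_p\le C/\sqrt N$. Hence $\|\dot{\mathcal C}\|_{p/2}\le C/\sqrt N$.

Next put $H_t=\nabla h_N(X_t)\dot X_t$ and $S_t=N^{-1/2}\sum_{s\le t}\eta_s=O_*(1)$. A second summation by parts gives

$$
\dot\ell=S_{n-1}\cdot H_n-\frac1N\sum_th_N(X_t)\cdot H_t-\sum_tS_t\cdot(H_{t+1}-H_t).
$$

The first two terms are $O(N^{-1/2})$ in $L^{p/2}$. For the last, Taylor's formula gives

$$
H_{t+1}-H_t=\nabla h_N(X_{t+1})e_t+N^{-1/2}\alpha_t'[w_t]\dot X_t+N^{-1}\beta_t'\dot X_t .
$$

Here $\alpha_t'$ is a bounded linear map determined by $(X_t,U_t^*)$, and $\beta_t'=O_*(1)$. Multiply by $S_t$ and sum. Each of the three resulting sums is $O(N^{-1/2})$ in $L^{p/2}$:

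- the first by (9), since $S_t$ and $X_{t+1}$ are functions of $\eta_{\le t}$ and $\Xi$;
- the second by (4) in the signal filtration;
- the third by the triangle inequality.

Thus $\|\dot{\mathcal C}+\mathcal C\dot\ell\|_{p/4}\le C/\sqrt N$. With (16) and Hölder's inequality, this proves

$$
|\mathbb E[FR]|\le C/\sqrt N.\tag{17}
$$

**Step III (removing the initial wait).** Let $X'$ stay at $X_{-D}$ until time $0$. From then on, let it follow the Gaussian-driven state equation under $U$, with $n$ in place of $N$.

Lemma 2 applies in the filtration of the outputs and $\varpi$. We may take $\epsilon_t=C/N$ during the $D$ initial periods, and $\epsilon_t=C(1/n-1/N)\le CN^{-3/2}$ afterwards. So replacing $X$ by $X'$ changes $\mathbb EF$ by $O(N^{-1/2})$.

Finally, drop the initial periods from the cost and the log-likelihood, and replace $N$ by $n$ in both. Since $D/N=O(N^{-1/2})$, (4) shows that each changes by $O_*(N^{-1/2})$. By (7),

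$$
|\mathbb EF-\mathcal J_n^\nu(U)|\le C/\sqrt N .
$$

Together with (15) and (17), this completes the proof. ∎

**Proof of Theorem 1.** Let $\mu$ be the score law from Lemma 3.

*Lower bound, part (a).* Let $\pi$ have horizon $n$. Lemma 3 gives a $\mu$-policy $U$. Apply Theorem 5 with input law $\gamma$, output law $\mu$ and $D=\lceil10L\sqrt n\rceil$. This gives a $\gamma$-policy $U^*$ with horizon $N=n+D$. Relabel its times $0,\dots,N$.

Take the inputs to be the normalized increments of $B$, and put $u_s=U^*_{\lfloor Ns\rfloor}$. Since $U_t^*$ uses only inputs before $t$, this is a Gaussian-model policy. The sampling in Lemma 4 recovers $U^*$ from $u$. Adding the three errors gives $|J(u)-J_n(\pi)|\le C/\sqrt n$.

*Upper bound, part (b).* Use input law $\mu$ and output law $\gamma$, with $D=\lceil10L\sqrt N\rceil$ and $n=N-D$. Lemma 4 turns $u$ into a $\gamma$-policy with horizon $n$. Theorem 5 turns that into a $\mu$-policy with horizon $N$, and Lemma 3 gives $\pi^u$. Each step changes the cost by $O(N^{-1/2})$.

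None of these constructions, including the choice of $q$ and $p$, involves $c$ or $c_{\rm f}$. ∎

**Proof of Theorem 2.** Fix $\epsilon>0$ and repeat the argument using the second part of Lemma 3. Both conversions then have error at most $\epsilon+C_\epsilon/\sqrt N$ for large $N$, uniformly over policies. Let $N\to\infty$ and then $\epsilon\to0$. ∎

## VIII. Concluding Remarks

In Goggin's scaling, the covariance of the signal noise and the Fisher information of the sensor determine the attainable costs of a nonlinear partially observed control problem up to $O(N^{-1/2})$. A controller can therefore be designed in the Gaussian model and transferred at a loss of that order.

Some questions remain open. Our horizon is finite on the diffusion time scale, so the theorems do not cover steady state or the other signal-to-noise regimes of [2]. Actions have bounded effect, which admits saturated actuators but excludes the unconstrained quadratic regulator. Actions may move a sensor through the state, but they may not switch $g$ instantaneously. Finally, the converter was designed to work for every measurable policy. A much simpler device may suffice when the policy is smooth.

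## Appendix A: Proofs of Lemmas 1–4

**Proof of Lemma 1.** Put $\theta_t=h_N(X_t)/\sqrt N$, so that $|\theta_t|\le2N^{-1/4}$. For $a\in[0,2]$, let $\mathbb P^{(a)}$ have density

$$
\exp\sum_t\big[a\theta_t\cdot\xi_t-\psi(a\theta_t)\big],
$$

where the sum omits the times at which $\xi_t\equiv0$. Each factor has conditional mean one. Under $\mathbb P^{(a)}$ the variables $X_0$ and $\omega_t$ keep their laws, and $\omega_t$ remains independent of $\mathcal O_t\vee\sigma(X_0,\omega_{<t})$.

Gronwall's inequality gives

$$
\max_t|X_t|\le C\Big(1+|X_0|+\max_t\Big|N^{-1/2}\sum_{s\le t}\zeta_s\Big|\Big).
$$

By Bernstein's maximal inequality for martingales, uniformly in $a$,

$$
\mathbb P^{(a)}\big(\max_t|X_t|>x\big)\le C\exp\big(-\min(x^2,x\sqrt N)/C\big).
$$

Taking $a=0$ proves the moment bound.

The variable $H=\max_t|h_N(X_t)|$ is at most $2N^{1/4}$ and at most $C(1+\max_t|X_t|)$. Hence $\mathbb E^{(a)}e^{\epsilon H^2}\le C$ for some fixed $\epsilon>0$. Since $\psi(\theta)=|\theta|^2/2+O(|\theta|^3)$, both versions of the log-likelihood satisfy

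$$
\mathbb Ee^{q\ell}\le\mathbb E^{(q)}\exp\Big(\big[\tfrac12q(q-1)+CN^{-1/4}\big]H^2\Big).
$$

This is bounded for $q$ close to $1$ and $N$ large.

In the Gaussian model, stop when $|\mathsf X|$ first reaches $j$, and tilt by the stochastic exponential of $q\int h\cdot dB$. The process $W$ remains Brownian and $\sigma$ is bounded. So $\sup_s|\mathsf X_s|$ has Gaussian tails under the tilted measure, uniformly in $j$ and $u$. The same computation bounds the stopped likelihoods in $L^q$. Letting $j\to\infty$ gives $\|\Lambda\|_q\le C$, and uniform integrability gives $\mathbb E\Lambda=1$. ∎

**Proof of Lemma 2.** Consider the path that equals $X'$ through time $t$, equals $x$ at time $t+1$, and then follows (1). Let $F_t(x)$ be the value of $F$ on this path. The function $F_t$ does not depend on $\omega_t$, and

$$
F(X')-F(X)=\sum_t\big[F_t(X_t'+G_t')-F_t(X_t'+G_t)\big].
$$

Take $x=X_t'+\lambda G_t$ or $x=X_t'+\lambda G_t'$, with $\lambda\in[0,1]$. The resulting path is tame.

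Differentiate the later states with respect to $x$, up to order three. Each derivative satisfies a linear recursion whose increment is $N^{-1}$ times a drift plus $N^{-1/2}$ times a martingale difference. The forcing terms are polynomial in the derivatives of lower order. By (4), Gronwall's inequality and induction on the order, all these derivatives are $O_*(1)$.

At time $s$ they are measurable for $\mathcal O_{s-1}\vee\sigma(X_0,\omega)$. So (4) shows that the derivatives of $\ell_N$ are also $O_*(1)$. By Lemma 1, $\nabla^jF_t(x)$ is bounded in $L^{(1+q)/2}$ for $j\le3$.

Expand both terms of the $t$-th summand around $X_t'$, with integral remainder, and integrate over $\omega_t$ first. The terms of orders one and two contribute at most $C\epsilon_t$. Since $G_t$ and $G_t'$ are $O_*(N^{-1/2})$, the remainders contribute at most $CN^{-3/2}$. Summing over $t$ proves the lemma. ∎

**Proof of Lemma 3.** Put $\xi(y)=\mathcal I^{-1/2}\phi(y)$. Consider the sensor with density

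$$
\tilde p_x=p_0\,e^{\theta\cdot\xi-\psi(\theta)},\qquad\theta=h_N(x)/\sqrt N,
$$

and let $H(x)=\|\sqrt{p_{g(x)/\sqrt N}}-\sqrt{\tilde p_x}\|_{L^2}$.

If $|h(x)|\le N^{1/4}$, both square roots equal $\sqrt{p_0}\,(1+\theta\cdot\xi/2)$ up to $O(|\theta|^2)$ in $L^2$. Otherwise $H(x)\le2\le2|h(x)|^4/N$. In either case $H(x)\le C(1+|x|)^4/N$.

Fix $\pi$, and let $P,\tilde P$ be the closed-loop laws under the two sensors. Let $P_t,\tilde P_t$ be their restrictions to the history just before $Y_t$. Only the observation kernels differ, so telescoping the Hellinger affinity gives

$$
\int\big(\sqrt{dP}-\sqrt{d\tilde P}\big)^2=\sum_t\int H(X_t)^2\sqrt{dP_t\,d\tilde P_t}\le\frac12\sum_t(\mathbb E_P+\mathbb E_{\tilde P})H(X_t)^2.\tag{18}
$$

By (4) and Gronwall's inequality, the moments of the state are bounded uniformly over all sensors and policies. Thus (18) is at most $C/N$. By Cauchy–Schwarz, the two expected costs differ by at most $C/\sqrt N$.

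The cost under $\tilde P$ equals $\mathbb E[\mathcal C_Ne^{\tilde\ell}]$ under the measure in which the $Y_t$ are i.i.d. with density $p_0$, independent of $(X_0,w,\varpi)$. Here $\tilde\ell$ is (5) with $\psi$ in place of the quadratic term. We have $\tilde\ell-\ell_N=O_*(N^{-1/2})$, so (7) lets us replace $\tilde\ell$ by $\ell_N$. Lemma 2 with $\epsilon_t=0$ then lets us make $w$ Gaussian.

To turn $\pi$ into a $\mu$-policy, draw $Y_t$ from $p_0$ conditioned on $\xi(Y_t)=\xi_t$. For the converse, apply the $\mu$-policy to $\xi(Y_t)$. This proves the first part.

For the second part fix $\epsilon'>0$. By truncating, centering and normalizing, choose a bounded $\xi$ that has a standard law under $p_0$ and satisfies $\|\xi-\mathcal I^{-1/2}\phi\|_{L^2(p_0)}\le\epsilon'$. If $|h(x)|\le N^{1/4}$, then $|\theta|\le N^{-1/4}$, and Assumption 2 gives $H(x)\le\epsilon'|\theta|$ for large $N$. Hence

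$$
H(x)\le C\epsilon'(1+|x|)^4/\sqrt N
$$

for all $x$ and all large $N$, with $C$ independent of $\epsilon'$. By (18), changing the sensor costs at most $C\epsilon'$. The remaining steps are unchanged, and we take $\epsilon'$ small. ∎

**Proof of Lemma 4.** The Brownian bridges between grid points are independent of $(\xi_t)$. Including them and the $\upsilon_t$ in the randomization makes $U$ a $\gamma$-policy.

For the estimate, let $\mathcal O_t$ be generated by $\varpi$ and by $B$ up to time $(t+1)/N$. Put $I_t=[t/N,(t+1)/N]$. Let $\omega_t'$ consist of $\upsilon_t$ and the increments of $W$ on $I_t$. Set $X_t'=\mathsf X_{t/N}$.

We first check that $X'$ is tame. On $I_t$, compare $\mathsf X$ with the solution of $dx/ds=b(x,u_s)$ started from $X_t'$. That solution moves by at most $C(1+|X_t'|)/N$. The difference between the two is at most $C\sup_{s\in I_t}|\int_{t/N}^s\sigma\,dW|$. It therefore has conditionally Gaussian tails at scale $N^{-1/2}$, and its conditional mean is $O(N^{-3/2})$. Centering it gives the required decomposition.

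By the Lipschitz bounds, both $G_t$ and $G_t'$ in Lemma 2 have conditional first and second moments

$$
\int_{I_t}b(X_t',u_s)\,ds,\qquad\int_{I_t}\sigma\sigma^\top(X_t',u_s)\,ds,
$$

up to $CN^{-3/2}(1+|X_t'|)^2$. Apply that lemma with $c_t(x)=N\int_{I_t}c(x,u_s)\,ds$ and $c_N=c_{\rm f}(\cdot,u_1)$. It gives $|\mathbb EF(X)-\mathbb EF(X')|\le C/\sqrt N$.

On $I_t$ we have $\mathsf X_s-X_t'=O_*(N^{-1/2})$. So $\log\Lambda-\ell_N(\xi,X')$ and the corresponding difference of costs are $O_*(N^{-1/2})$. By (7), $|\mathbb EF(X')-J(u)|\le C/\sqrt N$.

Finally, the terms $c(X_t,U_t)-c_t(X_t)$ are martingale differences given $\mathcal O$. Their average is $O_*(N^{-1/2})$, so (7) gives $|\mathbb EF(X)-\mathcal J_N^\gamma(U)|\le C/\sqrt N$. ∎

## Appendix B: Proofs of Lemmas 5–7 and Theorem 3

**Proof of Lemma 5.** Let $\mathcal P$ be the space of polynomials in $\lambda\in\mathbb R^m$ whose terms have degrees $3,\dots,r-1$. For $P\in\mathcal P$ with homogeneous parts $P_j$, put

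$$
T_P=\sum_j\frac2{j(j-1)}\nabla^2P_j .
$$

Euler's identity gives $\frac12\lambda^\top T_P(\lambda)\lambda=P(\lambda)$.

Obtain $\tilde T_P$ by replacing each monomial in $T_P$ with the corresponding Hermite polynomial. Then

$$
\int e^{\lambda\cdot o}\,\tilde T_P(o)\,\gamma(do)=e^{|\lambda|^2/2}\,T_P(\lambda).
$$

In particular, $\tilde T_P$ has mean zero under $\gamma$.

Put $\Delta_P=\tilde T_P-\int\tilde T_P\,d\nu_L$. Let $\Psi_L(P)$ be the part of degree less than $r$ of the formal power series

$$
\int e^{\lambda\cdot o+\frac12\lambda^\top\Delta_P(o)\lambda}\,\nu_L(do)-\int e^{\lambda\cdot x}\,\mu_L(dx).
$$

The terms of degree at most two vanish, so $\Psi_L$ maps $\mathcal P$ to itself. It is a polynomial map, and its coefficients are polynomials in finitely many moments of $\mu_L$ and $\nu_L$. As $L\to\infty$ these moments converge to those of $\gamma$.

The limiting map vanishes at $0$. Its derivative there sends $P$ to the truncation of $e^{|\lambda|^2/2}P$. This derivative is invertible, because it preserves the lowest-degree part of $P$. By the implicit function theorem, with the coefficients as parameters, $\Psi_L$ has a zero $P$ for all large $L$.

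Fix such $L$ and $P$, and put $\Delta=\Delta_P\mathbf 1\{|\Delta_P|\le\sqrt n/2\}$. The truncation changes each mixed moment of $(o,\Delta_P(o))$ by $O(n^{-k})$ for every $k$. This gives the three stated bounds on $\Delta$.

For $s\in[0,1]$ let $\Gamma(s)=\gamma_{\Sigma+s^2\Delta(o)}(\cdot-so)$. Reading $\lambda$ as $-\nabla$, the heat equation gives

$$
\Gamma'(s)=\big(\lambda\cdot o+s\,\lambda^\top\Delta(o)\lambda\big)\Gamma(s).
$$

Hence $\Gamma^{(j)}(0)/j!$ is the degree-$j$ part of $e^{\lambda\cdot o+\lambda^\top\Delta(o)\lambda/2}$, applied to $\gamma_\Sigma$. Also, $\Gamma^{(r)}(s)$ is a combination of spatial derivatives of $\Gamma(s)$ of orders $r$ to $2r$, with coefficients polynomial in $s$, $o$ and $\Delta(o)$.

The covariance of $\Gamma(s)$ is at least $\frac12\sqrt n\,\mathrm{Id}$. So a spatial derivative of order $j$ has $L^1$ norm at most $Cn^{-j/4}$.

Now expand $\Gamma(1)$ around $s=0$ and integrate over $o$. Do the same for $\gamma_\Sigma(\cdot-sx)$. The terms of order less than $r$ agree up to the truncation error, because $\Psi_L(P)=0$. The remainders are $O(n^{-r/4})$ in $L^1$. ∎

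**Proof of Lemma 6.** Fix $k$, and let $M^{(l)}=2^{-l}\sum_{k-2^l<j\le k}M_j$. Then $M^{(0)}=M_k$ and

$$
M^{(l)}-M^{(l+1)}=2^{-l-1}\sum_{k-2^l<j\le k}(M_j-M_{j-2^l}).
$$

Apply $x\le a+x^4/a^3$ with $a=(2^ln)^{1/4}$. This gives

$$
|M^{(l)}-M^{(l+1)}|\le(2^ln)^{1/4}+\sum_{j\le k}\frac{|M_j-M_{j-2^l}|^4}{2^{7l/4}n^{3/4}} .
$$

At the first $l$ with $2^l\ge n$ we have $|M^{(l)}|\le n^{-1}\sum_{j\le k}|M_j|$. Since $\sum_{2^l<n}(2^ln)^{1/4}\le7\sqrt n$, summing over $l$ proves the first claim.

For i.i.d. outputs, (4) and $|\mathbb E\Delta|\le C/n$ give $M_k-M_j=O_*(\sqrt{k-j})$. Therefore

$$
\iota_k=O_*\Big(n^{-1/2}+n^{-3/4}\sum_{2^l<n}2^{l/4}\Big)=O_*(n^{-1/2}).
$$

This proves the second claim. ∎

**Proof of Lemma 7.** Put $a=\Sigma^{-1}z$, which is $O_*(n^{-1/4})$. The conditional law of $x$ given $z$ is proportional to $e^{\beta(x)}\mu_L(dx)$, where

$$
\beta(x)=a\cdot x-\tfrac12x^\top\Sigma^{-1}x .
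$$

Choose $a_0>0$ with $\int e^{2a_0|x|}d\mu_L<\infty$. On the event $|a|\le a_0$ we have $|e^\beta-1-\beta|\le\beta^2e^{a_0|x|}$. On that event, therefore,

$$
\int xe^\beta d\mu_L=a+O(|a|^2+n^{-1/2}),\qquad\int e^\beta d\mu_L=1+O(|a|^2+n^{-1/2}).
$$

By Jensen's inequality the second integral is at least $e^{-m/2}$. So the ratio is $a+O(|a|^2+n^{-1/2})$.

The event $|a|>a_0$ has probability $O(n^{-k})$ for every $k$. Both $a$ and $\mathbb E[x\mid z]$ are $O_*(1)$, so Cauchy–Schwarz shows that this event contributes $O_*(n^{-1/2})$. ∎

**Proof of Theorem 3.** Let $b=\sigma=c=0$, $g(x)=x$ and $c_{\rm f}(x,u)=(x-u)^2$, with $u\in[0,1]$. Let $X_0\in\{0,1\}$ have prior log-odds $a$.

Take $f(y)=\exp(-y-e^{-y})$. Then $\phi(y)=1-e^{-y}$, the variables $E_t=e^{-v_t}$ are standard exponential, and $\mathcal I=1$. Assumptions 1–3 hold.

Put $\theta=N^{-1/2}$ and $S=\theta\sum_t(E_t-1)$. Under $X_0=0$, the log-likelihood ratio of $X_0=1$ against $X_0=0$ is

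$$
\mathcal L_N=\sum_t\big[\theta-(e^\theta-1)E_t\big]=-\frac12-\frac\theta6-\Big(1+\frac\theta2\Big)S+O_*(\theta^2).
$$

Let $\Psi(z)=e^z/(1+e^z)$, and let $\Phi(a)=\mathbb E\Psi(a-\frac12-G)$ with $G$ standard Gaussian. The optimal cost is the expected posterior variance. Bayes' rule gives

$$
V_N=(1-\Psi(a))\,\mathbb E\Psi(a+\mathcal L_N),\qquad V=(1-\Psi(a))\,\Phi(a).
$$

The third cumulant of $E_t$ is $2$. For $\varphi$ with bounded derivatives of all orders, the one-term Edgeworth expansion therefore reads

$$
\mathbb E\varphi(S)=\mathbb E\varphi(G)+\tfrac\theta3\,\mathbb E\varphi'''(G)+O(\theta^2).
$$

Combining it with the expansion of $\mathcal L_N$ and Gaussian integration by parts, we obtain

$$
\sqrt N\,(V_N-V)\longrightarrow(1-\Psi(a))\Big(-\tfrac16\Phi'(a)+\tfrac12\Phi''(a)-\tfrac13\Phi'''(a)\Big).
$$

The function $\Phi$ increases from $0$ to $1$, and its derivatives vanish at $\pm\infty$. The last factor therefore integrates to $-1/6$ over $a\in\mathbb R$, so it is nonzero for some $a$. ∎

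## References

[1] E. M. Goggin, "Convergence of filters with applications to the Kalman–Bucy case," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[2] I. Banerjee and I. Gurvich, "Goggin's corrected Kalman filter: Guarantees and filtering regimes," arXiv:2502.14053.

[3] R. Liptser and P. Muzhikanov, "Filtering with a limiter (improved performance)," *J. Appl. Math. Stochastic Anal.*, vol. 11, 1998.

[4] H. J. Kushner and W. J. Runggaldier, "Filtering and control for wide bandwidth noise driven systems," *IEEE Trans. Autom. Control*, vol. 32, 1987.

[5] R. Liptser, W. J. Runggaldier, and M. I. Taksar, "Diffusion approximation and optimal stochastic control," *Teor. Veroyatnost. i Primenen.*, vol. 44, 1999.

[6] W. H. Fleming and E. Pardoux, "Optimal control for partially observed diffusions," *SIAM J. Control Optim.*, vol. 20, 1982.

[7] W. M. Wonham, "On the separation theorem of stochastic control," *SIAM J. Control*, vol. 6, 1968.

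[8] Y. Li, X. Tan, and S. Tang, "Discrete-time approximation of stochastic optimal control with partial observation," arXiv:2302.03329.

[9] S. Pradhan and S. Yüksel, "Controlled diffusions under full, partial and decentralized information: Existence of optimal policies and discrete-time approximations," arXiv:2311.03254.

[10] Y. E. Demirci, S. Pradhan, and S. Yüksel, "Near optimal finite model POMDP approximation of controlled diffusion with partial information," arXiv:2610.28377.

[11] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory*. Springer, 1986.

[12] I. Grama and M. Nussbaum, "Asymptotic equivalence for nonparametric regression," *Math. Methods Statist.*, vol. 11, 2002.

[13] K. Hirano and J. R. Porter, "Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits," arXiv:2302.03117.

[14] K. Adusumilli, "Risk and optimal policies in bandit experiments," arXiv:2112.06363.

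[15] D. Bartl, M. Beiglböck, G. Pammer, S. Schrott, and X. Zhang, "The Wasserstein space of stochastic processes in continuous time," arXiv:2501.14135.

[16] R. Eldan, D. Mikulincer, and A. Zhai, "The CLT in high dimensions: Quantitative bounds via martingale embedding," *Ann. Probab.*, vol. 48, 2020.

[17] L. C. G. Rogers and J. W. Pitman, "Markov functions," *Ann. Probab.*, vol. 9, 1981.

[18] J. M. C. Clark, "The design of robust approximations to the stochastic differential equations of nonlinear filtering," in *Communication Systems and Random Process Theory*, 1978.

[19] A. M. Garsia, E. Rodemich, and H. Rumsey, "A real variable lemma and the continuity of paths of some Gaussian processes," *Indiana Univ. Math. J.*, vol. 20, 1970.

[20] T. Bonis, "Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem," *Probab. Theory Related Fields*, vol. 178, 2020; arXiv:1905.13615.
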